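\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the Lee--Huang--Yang lower bound\\ for general potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fournais and Solovej that the ground state energy density of a dilute repulsive Bose gas with scattering length $a$ satisfies $e(\rho)\ge 4\pi a\rho^2\big(1+\frac{128}{15\sqrt\pi}\sqrt{\rho a^3}-C(\rho a^3)^{1/2+\eta}\big)$. The proof covers the same potentials, including hard cores and slowly decaying tails. We restrict the wave function to configurations of almost uniform density and then complete three squares, all in first quantization.
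\end{abstract}

\section{Introduction}

\subsection{Background and the hard core gas}

In 1957 Lee, Huang and Yang \cite{LHY} predicted the first two terms of the energy of a dilute Bose gas. The leading term was established by Dyson \cite{Dy} and by Lieb and Yngvason \cite{LY}. Upper bounds containing the second term go back to Yau and Yin \cite{YY}, and have recently been extended to hard cores \cite{BBCOS1,BBCOS2}. The matching lower bound is due to Fournais and Solovej, who treated integrable potentials in \cite{FS1} and general ones in \cite{FS2}.

The simplest earlier proof of the lower bound for hard cores that we know of is that of Fournais, Junge, Girardot, Morin, Olivieri and Triay \cite{FJGMOT}, which builds on \cite{HHNST}. It also applies at low positive temperature, but it requires a non-increasing potential with range of order $a$. Both \cite{FS2} and \cite{FJGMOT} construct an approximating potential with controlled integral, and both need a priori condensation and higher moments of the number of excitations. They go on to use a $c$-number substitution, a Bogoliubov diagonalization and a separate analysis of the cubic terms. The proof given here has none of these steps and recovers the full generality of \cite{FS2}.

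For a measurable radial potential $v:\R^3\to[0,\infty]$ consider
\[
\mathcal H_N=\sum_{i=1}^N-\Delta_i+\sum_{i<j}v(x_i-x_j).
\]
Let $E(N,L)$ be the infimum of its quadratic form over normalized symmetric functions in $C_0^\infty((0,L)^{3N})$. Let $e(\rho)=e(\rho,v)$ be the limit of $E(N,L)/L^3$ as $L\to\infty$ and $N/L^3\to\rho$.

\begin{theorem}[Hard cores]\label{thm:hc}
Let $v=\infty$ on $\{|x|\le a\}$ and $v=0$ elsewhere. There are $C,\eta>0$ such that
\begin{equation}\label{eq:LHY}
e(\rho)\ge4\pi a\rho^2\Big(1+\frac{128}{15\sqrt\pi}\sqrt{\rho a^3}-C(\rho a^3)^{\frac12+\eta}\Big).
\end{equation}
\end{theorem}

\subsection{General potentials}

From now on $a=a(v)$ is the scattering length, defined in Section~\ref{sec:scat}.

\begin{theorem}[Potentials with a tail]\label{thm:gen}
Given $\mathcal C,S_0,\varepsilon_0>0$, there are $C>0$ and $\eta\in(0,\frac14)$ such that \eqref{eq:LHY} holds for every radial $v:\R^3\to[0,\infty]$ with $0<a<\infty$ and
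\begin{equation}\label{eq:decay}
\frac1{8\pi a}\int_{|x|\ge R}v\le\mathcal C\,(R/a)^{-1-\varepsilon_0}\qquad\text{for all }R\ge S_0a .
\end{equation}
\end{theorem}

Both theorems follow from one in which the range may grow as the density decreases.

\begin{theorem}[Potentials of finite range]\label{thm:range}
Given $\kappa\in(0,\frac14]$ and $\mathcal C>0$, there is $C>0$ such that \eqref{eq:LHY} holds with $\eta=\kappa/55$ for every radial $v:\R^3\to[0,\infty]$ with $a>0$ that is supported in $\{|x|\le R\}$, where
\[
R/a\le\mathcal C\,(\rho a^3)^{\kappa-\frac12}.
\]
\end{theorem}

\begin{remark}
These are Theorems 1.1, 1.3 and 1.7 of \cite{FS2}, except that the last one no longer has a condition on $\int v$. For hard cores we obtain $\eta=1/220$, where \cite{FS2} has $1/4640$.
\end{remark}

Write $Y=\rho a^3$. Since $e(\rho)\ge0$ and $C$ may be enlarged, only small $Y$ needs to be considered. Theorem~\ref{thm:hc} is the case $R=a$, $\kappa=\frac14$ of Theorem~\ref{thm:range}.

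\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We cut off the tail as in \cite{FS2}. Let $\kappa=\varepsilon_0/(4+4\varepsilon_0)$, $R=aY^{\kappa-1/2}$ and $v'=v1_{\{|x|\le R\}}$. By Lemma~\ref{lem:scat} below and \eqref{eq:decay}, for small $Y$,
\[
a\ge a(v')\ge a\big(1-\mathcal C\,Y^{\frac12+\frac{\varepsilon_0}4}\big)\ge a/2 .
\]
So Theorem~\ref{thm:range} applies to $v'$, with $2$ in place of $\mathcal C$. As $e(\rho,v)\ge e(\rho,v')$ and $\kappa/55\le\varepsilon_0/4$, we get \eqref{eq:LHY} with $\eta=\kappa/55$.
\end{proof}

\section{Outline of the proof}

In Section~\ref{sec:box} we pass to a Neumann box somewhat larger than the healing length. As in \cite{FS1,FS2}, whose sliding method goes back to \cite{CLY}, we average over the position of the box and localize the chemical potential together with the interaction. The kinetic energy is localized by plain Neumann bracketing. Neumann boxes and image charges were used for this problem in \cite{BoS,HHNST,FJGMOT}.

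Section~\ref{sec:eff} replaces $v$ by a contact interaction between slow modes. Let $B$ be the amplitude for two slow particles to be at the same point. When two particles are close, the wave function should be about $B$ times the scattering solution. We complete one square in the potential energy and one in the kinetic energy of the fast modes, both around this guess. The first is a variant of the positive quartic term of \cite{BFS,FS1}. The second follows the idea of Brooks \cite{Br}, used with pairs of slow particles in \cite{BBCO}. Since $B$ includes slow excitations as well as the condensate, the cubic terms are renormalized at the same time. Only the scattering solution enters the estimates, so $\int v$ plays no role.

The errors in this step are controlled by an upper bound on the smoothed particle density, which we obtain in Section~\ref{sec:apriori}. Applied in small cells, the inequality of Section~\ref{sec:eff} gives the leading order energy. The cell method of \cite{LY} then shows that configurations of non-uniform density are too expensive, and we remove them with a cutoff function of the positions. Such a cutoff commutes with the potential, so it costs almost nothing even for hard cores. This is the main simplification: a condition on the support of the wave function replaces all moment estimates for the excitations. Cutoffs in configuration space are used for a different purpose in \cite{BrS}.

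In Section~\ref{sec:bog} a third square gives the Bogoliubov energy. It expresses an inequality $n_p\gtrsim(S_p-1)^2/(4S_p)$ between the occupation of a mode and its structure factor, a relative of the uncertainty inequality of Pitaevskii and Stringari \cite{PS}. Section~\ref{sec:final} adds up the estimates.

\section{The scattering solution}\label{sec:scat}

The scattering length is given by
\begin{equation}\label{eq:a}
4\pi a(v)=\inf\Big\{\int_{\R^3}|\nabla\omega|^2+\tfrac12v(1-\omega)^2:\ \omega\in\dot H^1(\R^3)\Big\}.
\end{equation}

\begin{lemma}\label{lem:scat}
We have $a(v_1)\le a(v_1+v_2)\le a(v_1)+\frac1{8\pi}\int v_2$. If $v_k\uparrow v$ pointwise, then $a(v_k)\uparrow a(v)$.
\end{lemma}

\begin{proof}
The infimum may be restricted to $0\le\omega\le1$, which gives the first claim. If $a(v_k)$ is bounded, then approximate minimizers for $v_k$ have a subsequence that converges weakly in $\dot H^1$ and almost everywhere. Lower semicontinuity and Fatou's lemma give $a(v)\le\lim a(v_k)$.
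\end{proof}

In particular \eqref{eq:a} agrees with the definition by truncation in \cite{FS2}. Applying the lemma to $\min(v,k)$, we see that it suffices to prove Theorem~\ref{thm:range} for bounded $v$, because the constant does not depend on the bound. So let $v$ be bounded, radial and supported in $\{|x|\le R\}$. Let $\omega$ be the minimizer and put
\[
f=1-\omega,\qquad q=\tfrac12vf,\qquad\alpha=4\pi a .
\]
We use the following standard facts \cite[Appendix C]{LSSY}: $q$ is radial, $a\le R$, and
\begin{equation}\label{eq:scat}
\omega=q*\frac1{4\pi|x|},\qquad\int q=\alpha,\qquad0\le\omega(x)\le\min(1,a/|x|).
\end{equation}

\section{Reduction to a box}\label{sec:box}

\subsection{Localization}

Let $\Lambda=[0,1]^3$ and suppose $R\le\frac1{10}$. For $|z|\le R$, the set $\{y\in\Lambda:y+z\in\Lambda\}$ has volume $\phi(z)=\prod_i(1-|z_i|)$, and $1\le1/\phi(z)\le1+3|z|$. Put $\tilde v=v/\phi$ and $\tilde q=q/\phi$, extended by zero for $|z|>R$. For $x,y\in\Lambda$ let
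\[
q_y(x)=\tilde q(x-y),\qquad h(y)=\int_\Lambda q_y,\qquad U=h-\alpha,\qquad\delta(y)=\operatorname{dist}(y,\partial\Lambda).
\]
By the choice of $\phi$ and the support of $q$,
\begin{equation}\label{eq:U}
\int_\Lambda U=0,\qquad|U|\le Ca\big(R+1_{\{\delta<R\}}\big),\qquad\|U\|_1\le CaR,\qquad\|U\|_2\le CaR^{1/2}.
\end{equation}
Newton's theorem gives $\int|z|q(z)|x-z|^{-1}dz=\int|z|q(z)\max(|x|,|z|)^{-1}dz\le\alpha$. Hence
\begin{equation}\label{eq:newton}
\tilde q*\frac1{4\pi|x|}\le\omega+3a .
\end{equation}

It is enough to consider real wave functions. For symmetric $\Psi\in H^1(\Lambda^n)$ define
\[
\cE(\Psi)=\int\sum_i|\nabla_i\Psi|^2+\sum_{i<j}\tilde v(x_i-x_j)\Psi^2,\qquad
\cF(\Psi)=\cE(\Psi)-2\rho\int\sum_ih(x_i)\Psi^2 .
\]
Let $F$ be the infimum of $\cF(\Psi)$ over all $n\ge0$ and all normalized $\Psi$. Taking $n=0$ shows $F\le0$.

\begin{lemma}\label{lem:loc}
$e(\rho)\ge2\alpha\rho^2+F$.
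\end{lemma}

\begin{proof}
Tile $\R^3$ by unit cubes, shifted by a uniformly distributed vector in $\Lambda$. Two points with difference $z$ lie in the same cube with probability $\phi(z)$, and each point is uniformly distributed in its own cube. Since $\int h=\alpha$, the form of $\mathcal H_N-2\alpha\rho N$ is the average over the shift of the sum of the forms $\cF$ of all cubes. A trial state is symmetric in the particles of each cube, and $[0,L]^3$ meets at most $(L+2)^3$ cubes. Thus $E(N,L)\ge2\alpha\rho N+(L+2)^3F$.
\end{proof}

\subsection{Parameters and the energy in the box}

Under the assumptions of Theorem~\ref{thm:range}, choose the unit of length so that
\[
\lambda:=\rho a=Y^{-\kappa/27}.
\]
Small $Y$ means large $\lambda$. We have $R\le\mathcal C\lambda^{-55/2}$, $\rho=\lambda^{3/2}Y^{-1/2}\ge\lambda^{55}$ and $\log(1/a)\le C\log\lambda$. We will use a momentum cutoff $K$ and a cell size $r$, given by
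\begin{equation}\label{eq:par}
K=\lambda^2(\log\lambda)^{13},\qquad1/r=\lceil\lambda K^4\log\lambda\rceil .
\end{equation}
Up to logarithms $r$ is $\lambda^{-9}$. Therefore, as $\lambda\to\infty$,
\begin{equation}\label{eq:small}
\lambda rK^4\to0,\qquad\frac R{r^3}\to0,\qquad\frac{\log\lambda}{\rho r^5}\to0,\qquad\lambda R^{1/2}K^6(\log\lambda)^{12}\to0 .
\end{equation}

\begin{theorem}\label{thm:box}
For large $\lambda$, with constants depending only on $\kappa$ and $\mathcal C$,
\[
F\ge-\alpha\rho^2+\frac{512\sqrt\pi}{15}\lambda^{5/2}-C\lambda^2(\log\lambda)^{13}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Combine Lemma~\ref{lem:loc} and Theorem~\ref{thm:box}. Note that $\alpha\rho^2\sqrt Y=4\pi\lambda^{5/2}$ and $\lambda^{-1/2}(\log\lambda)^{13}\le CY^{\kappa/55}$.
\end{proof}

\section{The effective interaction}\label{sec:eff}

The results of this section are used twice, on different scales. We therefore let $R\le\frac1{10}$, $K\ge1$ and $n\ge3$ be arbitrary here, and all constants are universal. The function $\Psi\in H^1(\Lambda^n)$ is symmetric and normalized, and $\nu=\alpha n$.

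\subsection{Notation and statement}

Let $u_p$, $p\in\pi\mathbb N_0^3$, be the normalized cosine eigenfunctions of the Neumann Laplacian $-\Delta$ on $\Lambda$. They satisfy $u_0=1$, $|u_p|\le C$ and $|\nabla u_p|\le C|p|$. Let
\[
\cP=\{p\ne0:\max_ip_i\le K\},\qquad\Gamma=\sum_{p\in\cP}p^{-2}.
\]
Let $P$ be the projection onto $u_0$, and let $\Pi$ be the projection onto the \emph{slow} modes $\cP\cup\{0\}$, with integral kernel $\Pi(y,x)$. Put $Q=1-P$ and $H=1-\Pi$. A subscript $j$ on an operator means that it acts on $x_j$. Counting modes gives
\begin{equation}\label{eq:modes}
\|\Pi w\|_\infty\le CK^{3/2}\|w\|,\qquad\|\nabla\Pi w\|_\infty\le CK^{5/2}\|w\|,\qquad\Gamma\le CK,\qquad\sum_{|p|>K}p^{-4}\le C/K .
\end{equation}
The expected occupation numbers are
\[
n_p=n\big\|\,|u_p\ra\la u_p|_1\Psi\big\|^2,\qquad n_H=n\|H_1\Psi\|^2,\qquad n_+=n\|Q_1\Psi\|^2=\sum_{p\in\cP}n_p+n_H .
\]
Put $\la U\ra=\int U(x_1)\Psi^2$. Inserting $1=P+Q$ on both sides of $U$ and using \eqref{eq:U}, we find
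\begin{equation}\label{eq:Umean}
|\la U\ra|\le Ca\big(\sqrt{Rn_+/n}+n_+/n\big).
\end{equation}
With $X=(x_3,\dots,x_n)$, define the pair amplitudes
\[
B(y,X)=(\Pi_1\Pi_2\Psi)(y,y,X),\qquad B'(y,X)=(\Pi_1H_2\Psi)(y,y,X),\qquad A=B+B',
\]
and $B_0(X)=(P_1P_2\Psi)(X)$. Norms are $L^2$ norms in the variables that are not displayed. Thus $\|B\|^2=\int\|B(y)\|^2dy$.

We say that $\Psi$ has \emph{density at most} $d\ge1$ if, for all $y\in\Lambda$ and all configurations in the support of $\Psi$,
\begin{equation}\label{eq:dens}
\int_\Lambda|\Pi(y,x)|\,dx\le d,\qquad\sum_j|\Pi(y,x_j)|\le dn .
\end{equation}

\begin{proposition}\label{prop:eff}
If $RK^{12}\le1$ and $\Psi$ has density at most $d$, then
\begin{align*}
\cE(\Psi)\ge{}&\sum_{p\in\cP}p^2n_p+Kn_H+n(n-1)\big(\alpha\|A\|^2+2\la U\ra+\alpha^2\Gamma\big)\\
&-\tfrac14n_+-Cd^4\big(\nu^2n_H+\nu R^{1/2}K^6n_++(\nu+\nu^2)\log(1/a)\big).
\end{align*}
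\end{proposition}

\subsection{Two consequences of Bose symmetry}

\begin{lemma}\label{lem:amp}
Let $\Psi$ have density at most $d$, and put $T(y,z)=(\Pi_1\Pi_2H_3\Psi)(y,y,z,\cdot)$. Then $\|B(y)\|\le Cd^2$ for all $y$, and
\[
\|B'\|^2\le Cd^2\frac{n_H}n,\qquad\|B-B_0\|^2\le Cd^2\frac{n_+}n,\qquad\int\sup_y\|T(y,z)\|^2dz\le Cd^4\frac{n_H}n .
\]
\end{lemma}

\begin{proof}
Call a symmetric function $\Phi$ of $k\ge n-2$ variables admissible if it vanishes unless $\sum_{j\le k}|\Pi(y,x_j)|\le dn$ for all $y$. For such $\Phi$, the Cauchy--Schwarz inequality and symmetry give
\begin{equation}\label{eq:point}
\|(\Pi_1\Phi)(y,\cdot)\|^2\le d\int|\Pi(y,x_1)|\Phi^2\le\frac{nd^2}k\|\Phi\|^2\le3d^2\|\Phi\|^2 .
\end{equation}
If we apply an operator in one variable of an admissible function and then fix that variable, the result is admissible in the remaining variables. Applying \eqref{eq:point} twice to $\Psi$ bounds $B(y)$. Applying it twice to $H_3\Psi$ with $x_3=z$ bounds $T(y,z)$. Applying it once to $H_2\Psi$ with $x_2=y$, and integrating over $y$, bounds $B'$.

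Finally, $\Pi_1\Pi_2-P_1P_2=\Pi_1(\Pi Q)_2+(\Pi Q)_1P_2$. The first term is treated like $B'$. The second yields a function independent of $x_2$, of norm at most $\|Q_1\Psi\|$.
\end{proof}

\begin{lemma}\label{lem:form}
Let $\cR$ be a quadratic form on the symmetric functions in $L^2(\Lambda^2)$ with $|\cR(\Phi)|\le M\|\Phi\|^2$. Suppose that $\cR(1+t\varphi(x)+t\varphi(y))=O(t^2)$ as $t\to0$ whenever $\int\varphi=0$. Then
\[
\Big|\int\cR(\Psi(\cdot,\cdot,X))\,dX\Big|\le CM\frac{n_++1}n .
\]
\end{lemma}

\begin{proof}
Let $k(x,y)$ be the image of the constant function $1$ under the operator associated with $\cR$. Then $\|k\|\le M$, and the hypothesis says that $k=Q_1Q_2k$. For $j\ge2$ put $k_j=k(x_1,x_j)B_0((x_i)_{i\ne1,j})$. Since $\|\Psi-B_0\|^2\le2n_+/n$, the integral differs from $2\la k_2,\Psi\ra$ by at most $2Mn_+/n$. By symmetry,
\[
\la k_2,\Psi\ra=\frac1{n-1}\Big\la\sum_{j\ge2}k_j,Q_1\Psi\Big\ra .
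\]
Now $\|k_2\|\le M$ and $\la k_2,k_3\ra=\la Q_3k_2,Q_2k_3\ra\le M^2n_+/n$. Hence
\[
|\la k_2,\Psi\ra|\le M\Big(\frac1{n-1}+\frac{n_+}n\Big)^{1/2}\Big(\frac{n_+}n\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:eff}}

\emph{Step 1: two squares.} For $j\ge2$ let $J_j=\tilde q(x_1-x_j)B(x_j,(x_i)_{i\ne1,j})$. Expanding the non-negative quantity $\frac12\int\tilde v(x_1-x_2)\big(\Psi-f(x_1-x_2)B(x_2,X)\big)^2$ gives
\begin{equation}\label{eq:sq1}
\frac12\int\tilde v(x_1-x_2)\Psi^2\ge2\la J_2,\Psi\ra-\int\la q_y,f(\cdot-y)\ra\|B(y)\|^2dy .
\end{equation}
On the range of $H$ we have $p^2\ge\pi K$, hence $p^2-K\ge p^2/2$. So $G=H(-\Delta-K)^{-1}$ is well defined and non-negative. With $J=\sum_{j\ge2}H_jJ_j$, expanding $\|(-\Delta_1-K)^{1/2}(H_1\Psi+G_1J)\|^2$ gives
\begin{equation}\label{eq:sq2}
\|\nabla_1H_1\Psi\|^2-K\|H_1\Psi\|^2\ge-2(n-1)\la J_2,H_1H_2\Psi\ra-\la J,G_1J\ra .
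\end{equation}
Each of the $n-1$ diagonal terms in $\la J,G_1J\ra$ is at most
\[
\la J_2,G_1J_2\ra=\int\la q_y,Gq_y\ra\|B(y)\|^2dy .
\]
Each of the $(n-1)(n-2)$ other terms equals
\[
\la H_3J_2,G_1H_2J_3\ra=\iint\la q_y,Gq_z\ra\la T(y,z),T(z,y)\ra\,dy\,dz\le\iint|\la q_y,Gq_z\ra|\,\|T(y,z)\|^2dy\,dz .
\]
Since $|\la q_z,u_p\ra|\le Ca$, we have $\int|\la q_y,Gq_z\ra|\,dy\le Ca\|Gq_z\|\le Ca^2$. By Lemma~\ref{lem:amp} the last display is therefore at most $Cd^4a^2n_H/n$. Adding $n(n-1)$ times \eqref{eq:sq1} to $n$ times \eqref{eq:sq2}, we obtain
\begin{equation}\label{eq:two}
\cE(\Psi)\ge\sum_{p\in\cP}p^2n_p+Kn_H+n(n-1)\Big(\cD(\Psi)+\int c(y)\|B(y)\|^2dy\Big)-Cd^4\nu^2n_H .
\end{equation}
Here, using $f=1-\omega$,
\[
\cD(\Psi)=2\la J_2,(1-H_1H_2)\Psi\ra-\int h(y)\|B(y)\|^2dy,\qquad c(y)=\la q_y,\omega(\cdot-y)\ra-\la q_y,Gq_y\ra .
\]

\medskip\noindent
\emph{Step 2: the function $c$.} Let $\gamma(y)=\sum_{p\in\cP}p^{-2}\la q_y,u_p\ra^2$. For $p\in\cP$ we have $p^{-2}-(p^2+1)^{-1}\le p^{-4}$. On the range of $H$ we have $(p^2-K)^{-1}-(p^2+1)^{-1}\le4Kp^{-4}$. By \eqref{eq:modes},
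\[
\la q_y,Gq_y\ra\le\la q_y,(1-\Delta)^{-1}q_y\ra-\gamma(y)+Ca^2 .
\]
By the method of images, the kernel of $(1-\Delta)^{-1}$ is
\[
\sum_\sigma\frac{e^{-|\sigma x-x'|}}{4\pi|\sigma x-x'|},
\]
where $\sigma$ runs through the group generated by the reflections in the faces of $\Lambda$. The terms for which $\sigma\Lambda$ does not touch $\Lambda$ add up to at most $C$. By \eqref{eq:newton}, each of the remaining $27$ terms contributes at most $\int_\Lambda q_y(x)(\omega(\sigma x-y)+3a)\,dx$. Unless $\sigma$ is the identity, $|\sigma x-y|\ge\delta(y)$. So \eqref{eq:scat} gives
\[
c(y)\ge\gamma(y)-Ca\min\big(1,a/\delta(y)\big).
\]
The last term has integral at most $Ca^2\log(1/a)$.

Next, $0\le\gamma\le Ca^2K$ and $|\la q_y,u_p\ra-\alpha u_p(y)|\le C|U(y)|+CaRK$ for $p\in\cP$. Hence $\int\gamma\ge\alpha^2\Gamma-Ca^2RK^2$. Moreover, $\|B(y)\|^2\ge1-2n_+/n-2\|B(y)-B_0\|$. With Lemma~\ref{lem:amp} and $RK^2\le1$ we conclude that
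\begin{equation}\label{eq:c}
\int c(y)\|B(y)\|^2dy\ge\alpha^2\Gamma-Cd^4a^2\log(1/a)-Cd\,a^2K\sqrt{n_+/n}.
\end{equation}

\medskip\noindent
\emph{Step 3: the form $\cD$.} We apply Lemma~\ref{lem:form} to
\[
\cR(\Psi)=\cD(\Psi)-\alpha\big(\|B\|^2+4\la B,B'\ra\big)-2\la\Psi,(U-HUH)_1\Psi\ra .
\]
The variables $X$ are only parameters in this expression. To check the hypotheses we may thus replace $\Psi$ by a symmetric function $\Phi(x,y)$.

Let $\|\Phi\|=1$. By \eqref{eq:modes}, $|B|\le CK^3$, $|\nabla B|\le CK^4$ and $\|B\|+\|B'\|\le CK^{3/2}$. Since $1-H_1H_2=\Pi_1+H_1\Pi_2$, the first term of $\cD(\Phi)$ is
\[
2\iint\tilde q(x-y)B(y)(\Pi_1\Phi)(x,y)+2\iint\tilde q(x-y)B(y)(H_1\Pi_2\Phi)(x,y).
\]
In the first integral replace $x$ by $y$ in $\Pi_1\Phi$. In the second replace $y$ by $x$ in $B$ and in $H_1\Pi_2\Phi$. Only slow variables are moved, and by at most $R$, so by \eqref{eq:modes} the error is at most $CaRK^{11/2}$. As $(H_1\Pi_2\Phi)(x,x)=B'(x)$,
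\[
\cD(\Phi)=\int h\,(B^2+4BB')+O(aRK^{11/2}).
\]
Replacing $h$ by $\alpha$ costs at most $C\|U\|_2K^{9/2}$. Also $\|U-HUH\|\le2\|U\Pi\|\le C\|U\|_2K^{3/2}$. So the first hypothesis holds with $M=CaR^{1/2}K^6$.

Now let $\Phi=1+t\varphi(x)+t\varphi(y)$ with $\int\varphi=0$. Then $B=1+2t\Pi\varphi$, $B'=tH\varphi$ and $H_1H_2\Phi=0$. Up to $O(t^2)$,
\[
\cD(\Phi)=\alpha+4t\int U\varphi,\qquad\|B\|^2+4\la B,B'\ra=1,\qquad\la\Phi,(U-HUH)_1\Phi\ra=2t\int U\varphi .
\]
This verifies the second hypothesis, and so $|\cR(\Psi)|\le CaR^{1/2}K^6(n_++1)/n$.

The ranges of $\Pi$ and $H$ are orthogonal, so $\int B'(y,X)\,dy=0$. Therefore
\[
\|B\|^2+4\la B,B'\ra=\|A\|^2+2\la B-B_0,B'\ra-\|B'\|^2 .
\]
Using Lemma~\ref{lem:amp}, $\|U\|_\infty\le Ca$ and $n_H\le\sqrt{n_+n_H}$, we arrive at
\begin{equation}\label{eq:D}
\cD(\Psi)\ge\alpha\|A\|^2+2\la U\ra-\frac{Ca}n\Big(d^2\sqrt{n_+n_H}+R^{1/2}K^6(n_++1)\Big).
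\end{equation}

Finally insert \eqref{eq:c} and \eqref{eq:D} into \eqref{eq:two}. The proposition follows from
\[
Cd^2\nu\sqrt{n_+n_H}\le\tfrac14n_++C'd^4\nu^2n_H,\qquad n^2a^2\sqrt{n_+/n}\le\nu R^{1/2}(n_++\nu),
\]
where the second inequality uses $a\le R$.\qed

\subsection{The leading order}

\begin{corollary}\label{cor:lead}
There is $c_0>0$ such that, if $na\le c_0$, the Neumann energy of $n$ bosons in $\Lambda$ with potential $v$ is at least
\[
\alpha n\big((1-CR)n-C\log(1/a)\big).
\]
\end{corollary}

\begin{proof}
For $n\le2$ there is nothing to prove. Otherwise take $K=1$. Then $\cP$ is empty, $\Pi=P$, and every $\Psi$ has density at most $1$. Moreover $n_H=n_+$ and $\|A\|^2=1-n_+/n$. By \eqref{eq:Umean}, $|\la U\ra|\le Ca(R+n_+/n)$. Proposition~\ref{prop:eff} gives
\[
\cE(\Psi)\ge\big(\tfrac34-C\nu\big)n_++\alpha n(n-1)-C\alpha n^2R-C\nu\log(1/a).
\]
Drop the first term and use $v\ge(1-3R)\tilde v$.
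\end{proof}

\section{An a priori bound on the density}\label{sec:apriori}

From here on the parameters are those of \eqref{eq:par}, and $\lambda$ is large. With $\|w\|_\Lip=\max(\|w\|_\infty,\|\nabla w\|_\infty)$, we measure the distance of a configuration from uniform density by
\[
\cW(x_1,\dots,x_n)=\sup_{\|w\|_\Lip\le1}\Big|\frac1\rho\sum_jw(x_j)-\int_\Lambda w\Big| .
\]
Taking $w=1$ shows that $|n/\rho-1|\le\cW$.

\begin{proposition}\label{prop:apriori}
If $\Psi$ is normalized and supported in $\{\cW\ge3r\}$, then
\[
\cF(\Psi)\ge-\alpha\rho^2+\tfrac18\alpha\rho^2r^2 .
\]
\end{proposition}

\begin{proof}
Divide $\Lambda$ into $r^{-3}$ cells of side $r$. Put $\bar m=\rho r^3$ and $\varepsilon=C(R/r+\bar m^{-1}\log\lambda)$. By \eqref{eq:small}, $\bar m\ge1$ and $\varepsilon/r^2\to0$.

If $m\le8\bar m$, then $ma/r\le8\lambda r^2\le c_0$. So by Corollary~\ref{cor:lead}, rescaled to a cell, $m$ particles in a cell have Neumann energy at least $\alpha r^{-3}m(m-\varepsilon\bar m)$. A larger number of particles can be split into groups with sizes between $3\bar m$ and $8\bar m$, and the interaction between the groups can be dropped. Thus for every $m$ the energy is at least
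\[
\alpha r^{-3}m\big(\min(m,3\bar m)-\varepsilon\bar m\big).
\]
Let $z_i\bar m$ be the number of particles in the $i$th cell, so that $r^3\sum_iz_i=n/\rho$. Since $\tilde v\ge v$, Neumann bracketing gives
\[
\cE(\Psi)\ge\alpha\rho^2\int\Big(r^3\sum_iz_i\min(z_i,3)-\varepsilon\frac n\rho\Big)\Psi^2 .
\]

The embedding $H^1(0,1)\subset L^\infty(0,1)$ gives $\int_{\{\delta<R\}}\psi^2\le CR\|\psi\|_{H^1(\Lambda)}^2$. By \eqref{eq:U}, it follows that
\[
\cF(\Psi)\ge(1-C\lambda R)\,\cE(\Psi)-2\alpha\rho n-C\lambda Rn .
\]
As $\lambda R\le R/r\le\varepsilon$, the last two displays imply
\begin{equation}\label{eq:cells}
\cF(\Psi)+\alpha\rho^2\ge\alpha\rho^2\int\Big(r^3\sum_i\big(z_i\min(z_i,3)-2z_i+1\big)-C\varepsilon\frac n\rho\Big)\Psi^2 .
\end{equation}

Let $\theta=r^3\sum_i|z_i-1|$, so that $n/\rho\le1+\theta$. Replacing $w$ by its cell averages shows that $\cW\le\theta+\sqrt3\,r(1+\theta)$. Hence $\theta\ge r$ on the support of $\Psi$. The $i$th summand in \eqref{eq:cells} is at least $|z_i-1|^2/(1+|z_i-1|)$, and $t^2/(1+t)$ is convex for $t\ge0$. By Jensen's inequality the bracket in \eqref{eq:cells} is at least
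\[
\frac{\theta^2}{1+\theta}-C\varepsilon(1+\theta)\ge(1+\theta)\Big(\frac{r^2}4-C\varepsilon\Big)\ge\frac{r^2}8 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:ims}
It suffices to prove the bound of Theorem~\ref{thm:box} for $\cF(\Psi)$ with $\Psi$ normalized and supported in $\{\cW\le4r\}$.
\end{corollary}

\begin{proof}
The gain $\alpha\rho^2r^2/8$ in Proposition~\ref{prop:apriori} is much larger than $\lambda^{5/2}$. This settles the case $|n/\rho-1|>4r$, in which $\cW>4r$ everywhere.

Otherwise $n\le2\rho$. The symmetric function $\cW$ has Lipschitz constant at most $1/\rho$ in each variable, so $\sum_j|\nabla_j\cW|^2\le2/\rho$. Choose functions $\chi_1,\chi_2$ of $\cW$ with $\chi_1^2+\chi_2^2=1$ and slopes at most $C/r$, supported in $\{\cW\le4r\}$ and $\{\cW\ge3r\}$ respectively. The IMS formula gives
\[
\cF(\Psi)\ge\cF(\chi_1\Psi)+\cF(\chi_2\Psi)-\frac C{\rho r^2}.
\]
The last term tends to zero, and Proposition~\ref{prop:apriori} applies to $\chi_2\Psi$.
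\end{proof}

\section{The Bogoliubov energy}\label{sec:bog}

Let $\Psi$ be normalized and supported in $\{\cW\le4r\}$. Then $|n-\rho|\le4r\rho$, so $\nu=4\pi\lambda(1+O(r))$. On the support of $\Psi$,
\begin{equation}\label{eq:unif}
\Big|\sum_{j\in I}w(x_j)-|I|\int_\Lambda w\Big|\le Crn\|w\|_\Lip\qquad\text{for }I=\{1,\dots,n\}\text{ and }I=\{2,\dots,n\}.
\end{equation}
For $p\in\cP$ put $\tau_p=p^2-1$, and define $t_p>0$ by $\tau_p(t_p+t_p^2)=\nu$.

\begin{lemma}\label{lem:bog}
We have
\[
\sum_{p\in\cP}\tau_pn_p+\alpha n(n-1)\|A\|^2\ge\alpha n(n-1)-\sum_{p\in\cP}\tau_pt_p^2-\nu n_H-C\nu rK^4(1+n_+).
\]
\end{lemma}

\begin{proof}
For $Z=(x_2,\dots,x_n)$ let $\psi=\Psi(\cdot,Z)$, and put
\[
\psi_p=\la u_p,\psi\ra,\qquad\xi_p=\sum_{j\ge2}u_p(x_j),\qquad s_p=2\int\psi_0\psi_p\xi_p\,dZ .
\]
By symmetry, $(n-1)\|A\|^2=\int\sum_{j\ge2}(\Pi\psi)(x_j)^2\,dZ$. Write $\Pi\psi=\psi_0+\psi'$ and expand the square. By \eqref{eq:modes}, $\|(\psi')^2\|_\Lip\le CK^4\|\psi'\|^2$, so \eqref{eq:unif} gives
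\begin{equation}\label{eq:A}
(n-1)\|A\|^2\ge(n-1)\Big(1-\frac{n_H}n\Big)+\sum_{p\in\cP}s_p-CrK^4n_+ .
\end{equation}

Fix $p\in\cP$. Again by symmetry,
\[
\int\xi_p^2\,\Psi^2=(n-1)\int u_p(x_1)^2\,\Psi^2+(n-2)\int u_p(x_1)\,\xi_p\,\Psi^2 .
\]
By symmetry and \eqref{eq:unif}, the first integral on the right is at most $1+CrK$. For the second we use
\[
\int_\Lambda u_p\psi^2=2\psi_0\psi_p+O(\|Q\psi\|^2),
\]
together with $|\xi_p|\le CrnK$, which follows from \eqref{eq:unif}. So this integral is at most $s_p+CrKn_+$. Since $\psi_0^2\le\|\psi\|^2$ and $1/n\le r$,
\[
\frac1n\int\psi_0^2\xi_p^2\,dZ\le\frac1{n-2}\int\xi_p^2\,\Psi^2\le1+s_p+CrK(1+n_+).
\]
The third square is
\[
0\le n\int\Big(\psi_p+\frac{t_p}n\psi_0\xi_p\Big)^2dZ\le n_p+(t_p+t_p^2)s_p+t_p^2\big(1+CrK(1+n_+)\big).
\]
Multiplying by $\tau_p$, we get
\[
\tau_pn_p+\nu s_p\ge-\tau_pt_p^2\big(1+CrK(1+n_+)\big).
\]
Sum over $p$ and combine with $\nu$ times \eqref{eq:A}. The error has the stated size because $\sum\tau_pt_p^2\le\nu^2\sum\tau_p^{-1}\le C\nu^2K$ and $\nu\le K$.
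\end{proof}

\begin{lemma}\label{lem:sum}
We have $\displaystyle\nu^2\Gamma-\sum_{p\in\cP}\tau_pt_p^2\ge\frac{16}{15\pi^2}\nu^{5/2}-C\nu^2$.
\end{lemma}

\begin{proof}
For $s>0$ define $t>0$ by $s(t+t^2)=1$, and let
\[
g(s)=\frac1s-st^2=\frac{t^2(2+t)}{1+t}=\frac1s-1-\frac s2+\frac12\sqrt{s^2+4s}.
\]
The first two expressions show that $g$ is positive and decreasing, with $g(s)\le\min(1/s,2/s^2)$. Since $\sum(\tau_p^{-1}-p^{-2})\le C$, the left side in the lemma is at least $\sum_{p\in\cP}\nu g(\tau_p/\nu)-C\nu^2$.

The cubes $p+[0,\pi)^3$, $p\in\cP$, cover the part of $\{6\le|k|\le K\}$ in the positive octant, and $k^2\ge\tau_p$ on the cube at $p$. Hence
\[
\sum_{p\in\cP}\nu g(\tau_p/\nu)\ge\int_{6\le|k|\le K}\nu g(k^2/\nu)\frac{dk}{(2\pi)^3}\ge\frac{\nu^{5/2}}{(2\pi)^3}\int_{\R^3}g(k^2)\,dk-C\nu^2-C\frac{\nu^3}K .
\]
Finally $\nu\le K$, and
\[
\int_{\R^3}g(k^2)\,dk=4\pi\Big[k-\frac{k^3}3-\frac{k^5}{10}+\frac{(k^2+4)^{5/2}}{10}-\frac{2(k^2+4)^{3/2}}3\Big]_0^\infty=\frac{128\pi}{15}.\qedhere
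\]
\end{proof}

\section{Proof of the main theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
By Corollary~\ref{cor:ims} we may take $\Psi$ as in Section~\ref{sec:bog}. The kernel $\Pi(y,x)$ is a product of three factors of the form
\[
\tfrac12\big(D(\pi(x_i-y_i))+D(\pi(x_i+y_i))\big),
\]
where $D$ is the Dirichlet kernel of degree $\lfloor K/\pi\rfloor$. The classical bound $\int_{-\pi}^\pi|D|\le C\log K$ gives $\int|\Pi(y,x)|\,dx\le C(\log K)^3$. Apply \eqref{eq:unif} to $w=|\Pi(y,\cdot)|$, for which $\|w\|_\Lip\le CK^4$. As $rK^4\le1$, this shows that $\Psi$ has density at most $d=C(\log\lambda)^3$.

We have $\cF(\Psi)=\cE(\Psi)-2\alpha\rho n-2\rho n\la U\ra$. Insert Proposition~\ref{prop:eff} and Lemmas~\ref{lem:bog} and~\ref{lem:sum}, and note that $n(n-1)\alpha^2\Gamma\ge\nu^2\Gamma-1$. With $m=n-1-\rho$, the relations \eqref{eq:small} give
\begin{align*}
\cF(\Psi)\ge{}&\alpha n(n-1)-2\alpha\rho n+2nm\la U\ra+\frac{16}{15\pi^2}\nu^{5/2}-C\lambda^2(\log\lambda)^{13}\\
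&+\sum_{p\in\cP}n_p+(K-\nu-Cd^4\nu^2)\,n_H-\tfrac12n_+ .
\end{align*}
Since $d^4\nu^2/K\to0$, the second line is at least $\frac12n_+$. In the first line,
\[
\alpha n(n-1)-2\alpha\rho n\ge-\alpha\rho^2+\alpha m^2-C\lambda .
\]
By \eqref{eq:Umean} and $|m|\le5r\rho$,
\[
|2nm\la U\ra|\le Ca|m|\big(\sqrt{nRn_+}+n_+\big)\le\alpha m^2+C\lambda(R+r)n_+\le\alpha m^2+\tfrac12n_+ .
\]
The terms $\alpha m^2$ and $\frac12n_+$ cancel. Finally, $\nu=4\pi\lambda(1+O(r))$ gives
\[
\frac{16}{15\pi^2}\nu^{5/2}\ge\frac{512\sqrt\pi}{15}\lambda^{5/2}-C .
\]
This proves Theorem~\ref{thm:box}, and with it Theorems~\ref{thm:hc}--\ref{thm:range}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BBCOS1} G.~Basti, M.~Brooks, S.~Cenatiempo, A.~Olgiati, B.~Schlein, \emph{The Lee--Huang--Yang energy for a dilute gas of hard spheres: an upper bound}, arXiv:2603.13084.
\bibitem{BBCOS2} G.~Basti, M.~Brooks, S.~Cenatiempo, A.~Olgiati, B.~Schlein, \emph{Lee--Huang--Yang energy for dilute Bose gases: an upper bound for general potentials}, arXiv:2609.25314.
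\bibitem{BoS} C.~Boccato, R.~Seiringer, \emph{The Bose gas in a box with Neumann boundary conditions}, arXiv:2205.15284.
\bibitem{BBCO} C.~Brennecke, M.~Brooks, C.~Caraci, J.~Oldenburg, \emph{A short proof of Bose--Einstein condensation in the Gross--Pitaevskii regime and beyond}, arXiv:2401.00784.
\bibitem{BFS} B.~Brietzke, S.~Fournais, J.~P.~Solovej, \emph{A simple 2nd order lower bound to the energy of dilute Bose gases}, arXiv:1901.00539.
\bibitem{Br} M.~Brooks, \emph{Diagonalizing Bose gases in the Gross--Pitaevskii regime and beyond}, arXiv:2310.11347.
\bibitem{BrS} M.~Brooks, R.~Seiringer, \emph{Validity of Bogoliubov's approximation for translation-invariant Bose gases}, arXiv:2111.13864.
\bibitem{CLY} J.~G.~Conlon, E.~H.~Lieb, H.-T.~Yau, \emph{The $N^{7/5}$ law for charged bosons}, Comm. Math. Phys. 116 (1988).
\bibitem{Dy} F.~J.~Dyson, \emph{Ground-state energy of a hard-sphere gas}, Phys. Rev. 106 (1957).
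\bibitem{FJGMOT} S.~Fournais, L.~Junge, T.~Girardot, L.~Morin, M.~Olivieri, A.~Triay, \emph{The free energy of dilute Bose gases at low temperatures interacting via strong potentials}, arXiv:2408.14222.
\bibitem{FS1} S.~Fournais, J.~P.~Solovej, \emph{The energy of dilute Bose gases}, Ann. of Math. 192 (2020).
\bibitem{FS2} S.~Fournais, J.~P.~Solovej, \emph{The energy of dilute Bose gases II: The general case}, arXiv:2108.12022.
\bibitem{HHNST} F.~Haberberger, C.~Hainzl, P.~T.~Nam, R.~Seiringer, A.~Triay, \emph{The free energy of dilute Bose gases at low temperatures}, arXiv:2304.02405.
\bibitem{LHY} T.~D.~Lee, K.~Huang, C.~N.~Yang, \emph{Eigenvalues and eigenfunctions of a Bose system of hard spheres and its low-temperature properties}, Phys. Rev. 106 (1957).
\bibitem{LSSY} E.~H.~Lieb, R.~Seiringer, J.~P.~Solovej, J.~Yngvason, \emph{The Mathematics of the Bose Gas and its Condensation}, Birkh\"auser, 2005.
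\bibitem{LY} E.~H.~Lieb, J.~Yngvason, \emph{Ground state energy of the low density Bose gas}, Phys. Rev. Lett. 80 (1998).
\bibitem{PS} L.~Pitaevskii, S.~Stringari, \emph{Uncertainty principle, quantum fluctuations, and broken symmetries}, J. Low Temp. Phys. 85 (1991).
\bibitem{YY} H.-T.~Yau, J.~Yin, \emph{The second order upper bound for the ground energy of a Bose gas}, J. Stat. Phys. 136 (2009).
\end{thebibliography}

\end{document}
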